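\documentclass{amsart}

\usepackage{hyperref}

\title[The uniform approximate functional equation]{The uniform approximate functional equation via reciprocal gamma factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M41, 11F66}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\GG}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ov}{\overline}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of Harcos's uniform approximate functional
equation for central values of principal $L$-functions of $GL_m$ over
a number field. Instead of multiplying the $L$-function by its gamma
factor, we divide it by the dual one. The weight in the Mellin integral
is then entire, and one inequality, read off from the product formula
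for $\GG$, bounds it in the whole plane, uniformly in the Archimedean
parameters. The resulting cutoff function is $1+O(x^\si)$ at the origin
for every $\si>0$, where the original theorem has $\si<1/(m^2+1)$
(Theorem~\ref{Th1}). The same product yields the version with a
prescribed cutoff function (Theorem~\ref{Th2}).
\end{abstract}

\maketitle

\section{Introduction}

Iwaniec and Sarnak \cite{IS} measure the complexity of a cusp form
$\pi$ on $GL_m$ by its analytic conductor $C$. Work on moments and
subconvexity usually begins by writing $L(1/2,\pi)$ as two smoothed
Dirichlet series of length about $\sqrt{C}$, and it matters that the
smoothing stays under control as $\pi$ varies. Harcos \cite{H1,H2}
established such a formula with complete uniformity in $\pi$. Building
on work of Ivi\'c \cite{Iv}, he also showed that the cutoff function
can be prescribed if an error term is allowed. Blomer and Harcos
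\cite[Proposition~1]{BH} later reduced this error by adding lower order
terms to the cutoff function.

The contour integral behind these formulae is classical. The work lies
in choosing a weight for it and bounding that weight independently of
$\pi$. In \cite{H1} the weight is the square root of a quotient of
gamma factors. This has branch points, and the erratum \cite{H2}
replaces it by an arithmetic mean (see also \cite[\S2.1]{BH}). The
textbook treatment of Iwaniec and Kowalski
\cite[Theorem~5.3 and Proposition~5.4]{IK} uses the gamma factor itself.
In both approaches the weight has poles, which restrict the contour
shifts, and uniformity is extracted from Stirling's formula. A pole of
the $L$-function needs separate attention, and Harcos's second formula
requires a further analysis of $\GG'/\GG$.

In this note we use the reciprocal of the dual gamma factor as the
weight. Dividing the functional equation by both gamma factors
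preserves its symmetry, so this choice is as legitimate as the usual
one. It has no poles, and it cancels the pole of the $L$-function when
there is one. Above all, it is a convergent product of linear and
exponential factors, so the uniform bound we need comes from applying
$1+y\leq e^y$ to each factor. We use no asymptotic expansion and no
division into ranges to prove this bound (Lemma~\ref{Lemma1}).

The contour argument is the one in \cite{H1,IK}, and the comparison of
cutoff functions in Section~\ref{sec4} follows \cite{H1}. Gaussian test
functions are standard, as is the device of giving the test function
zeros at the first few poles of the gamma factor. Our weight can be
viewed as cancelling all these poles at once. Its factors are estimated
in the same way as Weierstrass primary factors. The automorphic input is
the same as in \cite{H1}, and it is listed in the next section.

\section{Statement of results}

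We keep the notation of \cite{H1}. Thus $F$ is a number field of degree
$d$, and $\pi$ is an irreducible cuspidal automorphic representation of
$GL_m$ over $F$ whose central character is unitary. Its contragredient
is $\tilde\pi$. We need the following standard facts
(see \cite{GJ,JS} and \cite[Chapter~5]{IK}). The series
\begin{equation}\label{series}
L(s,\pi)=\sum_{n=1}^\infty\frac{a_n}{n^s},\qquad
L(s,\tilde\pi)=\sum_{n=1}^\infty\frac{\ov{a}_n}{n^s}
\end{equation}
converge absolutely for $\Re s>1$. They continue meromorphically to
$\CC$ and satisfy
\begin{equation}\label{fe}
N^{\frac{s}{2}}L(s,\pi_\infty)L(s,\pi)=
\ka N^{\frac{1-s}{2}}L(1-s,\tilde\pi_\infty)L(1-s,\tilde\pi),
\end{equation}
where $N$ is a positive integer, $|\ka|=1$, and
\begin{equation}\label{gamma}
L(s,\pi_\infty)=\prod_{j=1}^{md}\pi^{-\frac{s}{2}}
\GG\left(\frac{s+\mu_j}{2}\right),\qquad
L(s,\tilde\pi_\infty)=\prod_{j=1}^{md}\pi^{-\frac{s}{2}}
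\GG\left(\frac{s+\ov{\mu}_j}{2}\right).
\end{equation}
The function $L(s,\pi)$ is entire unless $m=1$ and
$\pi=|\cdot|^{i\tau}$ with $\tau\in\RR$. In that case it equals
$\zeta_F(s+i\tau)$, its only pole is a simple one at $1-i\tau$, and
$i\tau$ is among the $\mu_j$. For each fixed $\pi$, it grows at most
polynomially as $|\Im s|\to\infty$ in any vertical strip; we need no
uniformity here. Finally,
\begin{equation}\label{lrs}
\Re\mu_j\geq\frac{1}{m^2+1}-\frac{1}{2},\qquad j=1,\dots,md,
\end{equation}
by Luo, Rudnick and Sarnak \cite{LRS}, and by M\"uller and Speh
\cite{MS} at ramified places.

The analytic conductor $C$ and two auxiliary quantities are given by
\begin{equation}\label{defs}
C=\frac{N}{\pi^{md}}\prod_{j=1}^{md}
\left|\frac{1}{4}+\frac{\mu_j}{2}\right|,\qquad
\eta=\min_j\left|\frac{1}{4}+\frac{\mu_j}{2}\right|,\qquad
\la=\frac{L(1/2,\tilde\pi_\infty)}{L(1/2,\pi_\infty)}.
\end{equation}
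The number $\la$ has modulus $1$ and is determined by the $\mu_j$.

\begin{Th}\label{Th1}
The parameters $\mu_1,\dots,\mu_{md}$ determine a smooth function
$f:(0,\infty)\to\CC$ for which
\begin{equation}\label{afe}
L\left(\frac{1}{2},\pi\right)=
\sum_{n=1}^\infty\frac{a_n}{\sqrt{n}}f\left(\frac{n}{\sqrt{C}}\right)+
\ka\la\sum_{n=1}^\infty\frac{\ov{a}_n}{\sqrt{n}}
\ov{f}\left(\frac{n}{\sqrt{C}}\right),
\end{equation}
and which satisfies, for all $x>0$,
\begin{gather}
f(x)=1+O(x^{\si})\quad\text{and}\quad f(x)=O(x^{-\si}),
\qquad\si>0,\label{fbound}\\
f^{(k)}(x)=O(x^{-\si}),\qquad k\geq 1,\quad\si\in\RR.\label{fkbound}
\end{gather}
No parameters other than $\si$, $k$, $m$, $d$ enter the implied
constants.
\end{Th}

\noindent{\bf Remark 1.}
This contains the main theorem of \cite{H1}, in which the first bound
in (\ref{fbound}) is restricted to $\si<1/(m^2+1)$, and (\ref{fkbound})
to $\si>k-1/(m^2+1)$. For us the exponent in (\ref{lrs}) is immaterial:
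any bound $\Re\mu_j\geq\delta-1/2$ with $\delta>0$ gives the same
theorem, with constants depending also on $\delta$.

\medskip

The remaining statements use Molteni's estimate
$\sum_{n\leq x}|a_n|\ll_{\ep,m,d}x^{1+\ep}C^\ep$
(\cite[Theorem~4]{M}, in the form recorded in \cite[\S2.1]{BH}).
By partial summation it gives
\begin{equation}\label{molteni}
\sum_{n=1}^\infty\frac{|a_n|}{\sqrt{n}}
\left(\frac{n}{\sqrt{C}}\right)^{-1/2-\ep}
\ll_{\ep,m,d}C^{1/4+\ep},\qquad\ep>0.
\end{equation}
We recover the two corollaries of \cite{H1}.

\begin{Cor}\label{Cor1}
If $\ep,A>0$, then restricting both sums in (\ref{afe}) to
$n\leq C^{1/2+\ep}$ introduces an error $O_{\ep,A,m,d}(C^{-A})$.
\end{Cor}

\begin{Cor}\label{Cor2}
If $\ep>0$, then $L(1/2,\pi)\ll_{\ep,m,d}C^{1/4+\ep}$.
\end{Cor}

Indeed, for $x>C^\ep$ we have $f(x)\ll x^{-1}C^{-A-3/4}$ by
(\ref{fbound}) with $\si=1+(A+3/4)/\ep$. The first corollary therefore
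follows from the case $\ep=1/2$ of (\ref{molteni}). The second follows
from (\ref{molteni}) and $f(x)\ll x^{-1/2-\ep}$.

We also obtain the second theorem of \cite{H1}, where the cutoff
function is chosen in advance.

\begin{Th}\label{Th2}
Suppose that $g:(0,\infty)\to\RR$ is smooth, that $g(x)+g(1/x)=1$, and
that $g^{(k)}(x)\ll_{k,A}x^{-A}$ as $x\to\infty$ for all $k\geq 0$ and
$A>0$. For every $\ep>0$ we have
\[
L\left(\frac{1}{2},\pi\right)=
\sum_{n=1}^\infty\frac{a_n}{\sqrt{n}}g\left(\frac{n}{\sqrt{C}}\right)+
\ka\la\sum_{n=1}^\infty\frac{\ov{a}_n}{\sqrt{n}}
g\left(\frac{n}{\sqrt{C}}\right)
+O_{\ep,g,m,d}\bigl(\eta^{-1}C^{1/4+\ep}\bigr).
\]
\end{Th}

\noindent{\bf Remark 2.}
As in \cite{H1}, the values $L(1/2+it,\pi)$ are covered by applying the
theorems to $\pi\otimes|\det|^{it}$.

\section{Proof of Theorem~\ref{Th1}}\label{sec3}

Put $z_j=1/4+\ov{\mu}_j/2$, so that $\Re z_j\geq 1/(2m^2+2)$ by
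(\ref{lrs}). All powers and logarithms below are principal values. Our
weight is the entire function
\begin{equation}\label{G}
G(s)=e^{bs^2}\prod_{j=1}^{md}\frac{\GG(z_j)\,z_j^{-s/2}}{\GG(z_j-s/2)},
\qquad\text{where}\qquad
b=\sum_{j=1}^{md}\sum_{n=0}^\infty\frac{1}{|z_j+n|^2}.
\end{equation}
It depends only on the $\mu_j$, and $G(0)=1$. Since
$|z_j+n|^2\geq\eta^2+n^2$ and $\eta\geq 1/(2m^2+2)$, comparison with an
integral gives
\begin{equation}\label{b}
b\leq md\left(\frac{1}{\eta^2}+\frac{\pi}{2\eta}\right)
\ll_{m,d}\eta^{-1}\ll_m 1.
\end{equation}
Hence the following lemma, proved at the end of the section, bounds $G$
in every vertical strip independently of $\pi$.

\begin{Lemma}\label{Lemma1}
For all $s\in\CC$ we have
$|G(s)|\leq\exp\bigl(b+2b(\Re s)^2\bigr)$.
\end{Lemma}

Let $H(s)=e^{s^2}$. We shall only use that $H$ is entire and satisfies
\begin{equation}\label{H}
H(0)=1,\qquad H(s)=\ov{H(-\ov{s})},\qquad
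H(s)\ll_{A}(1+|s|)^{-A}\quad\text{for }|\Re s|\leq A,
\end{equation}
for every $A>0$. Consider
\[
\xi(s)=C^{s/2}G(s)H(s)L(1/2+s,\pi).
\]
This function is entire, because a pole of $L(1/2+s,\pi)$ can only be a
simple one at some $s=2z_j$, where $G$ vanishes. It decays rapidly in
vertical strips, and $\xi(0)=L(1/2,\pi)$.

Write (\ref{fe}) at $1/2+s$ and divide it by both gamma factors. The
result says that
\[
D(s)=\left(\frac{N}{\pi^{md}}\right)^{s/2}
\frac{L(1/2+s,\pi)}{\prod_j\GG(z_j-s/2)}
\qquad\text{satisfies}\qquad D(s)=\ka\,\ov{D(-\ov{s})}.
\]
With the real number $\theta=\frac12\sum_j\arg z_j$ we have
\[
\xi(s)=D(s)\cdot H(s)e^{bs^2-i\theta s}\cdot\prod_j\GG(z_j).
\]
The middle factor is unchanged if we replace $s$ by $-\ov{s}$ and
conjugate. As $\la=\prod_j\GG(z_j)/\GG(\ov{z}_j)$, it follows that
$\xi(s)=\ka\la\,\ov{\xi(-\ov{s})}$. Cauchy's formula for the strip
$|\Re s|\leq 1$ now gives
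\[
L(1/2,\pi)=\frac{1}{2\pi}\int_{-\infty}^\infty
\left(\frac{\xi(1+it)}{1+it}+\frac{\xi(-1+it)}{1-it}\right)dt
=I+\ka\la\ov{I},
\]
where $I=\frac{1}{2\pi i}\int_{(1)}\xi(s)\,ds/s$. Inserting the
absolutely convergent series (\ref{series}) into $I$, we obtain
(\ref{afe}) with
\begin{equation}\label{f}
f(x)=\frac{1}{2\pi i}\int_{(1)}x^{-s}G(s)H(s)\frac{ds}{s}.
\end{equation}

By Lemma~\ref{Lemma1}, (\ref{b}) and (\ref{H}), the product $GH$ decays
rapidly in every vertical strip, with constants depending on $\pi$ only
through $m$ and $d$. The sole singularity of the integrand in (\ref{f})
is a pole at $s=0$ with residue $1$. Moving the contour to
$\Re s=-\si$ and to $\Re s=\si$ proves the two bounds in
(\ref{fbound}). For $k\geq 1$, differentiation under the integral sign
removes the pole:
\[
f^{(k)}(x)=\frac{(-1)^k}{2\pi i}\int_{(1)}
x^{-s-k}G(s)H(s)\prod_{l=1}^{k-1}(s+l)\,ds.
\]
Moving the contour to $\Re s=\si-k$ proves (\ref{fkbound}). Only the
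lemma remains.

\medskip

\noindent\emph{Proof of Lemma~\ref{Lemma1}.}
Let $\Re z>0$ and $w\in\CC$. The Euler--Gauss formula
\[
\frac{1}{\GG(v)}=\lim_{M\to\infty}
\frac{v(v+1)\cdots(v+M-1)}{(M-1)!\,M^v},\qquad v\in\CC,
\]
applied to $v=z-w$ and $v=z$, shows that
\[
\frac{\GG(z)}{\GG(z-w)}=
\lim_{M\to\infty}M^w\prod_{n=0}^{M-1}\left(1-\frac{w}{z+n}\right).
\]
Here $M^w$ may be replaced by $(z+M)^w$, which is the telescoping
product $z^w\prod_{n=0}^{M-1}\bigl(1+1/(z+n)\bigr)^w$. Taking $z=z_j$
and $w=s/2$, we find that
\begin{equation}\label{product}
G(s)=e^{bs^2}\prod_u(1-wu)(1+u)^w,\qquad b=\sum_u|u|^2,
\end{equation}
where $u$ runs through the numbers $1/(z_j+n)$ for $1\leq j\leq md$ and
$n\geq 0$. Each $u$ has positive real part, so
\begin{equation}\label{log}
|\log(1+u)-u|=\left|\int_0^1\frac{ru^2}{1+ru}\,dr\right|
\leq\frac{|u|^2}{2}.
\end{equation}
Moreover, $1+y\leq e^y$ gives
\[
|1-wu|^2=1-2\Re(wu)+|wu|^2\leq\exp\bigl(-2\Re(wu)+|wu|^2\bigr).
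\]
When these bounds are combined, the terms $\Re(wu)$ cancel:
\[
\bigl|(1-wu)(1+u)^w\bigr|
\leq\exp\left(\frac{|w|+|w|^2}{2}\,|u|^2\right)
\leq\exp\bigl((1+|s|^2)|u|^2\bigr).
\]
Therefore $|G(s)|\leq\exp\bigl(b\Re(s^2)+b+b|s|^2\bigr)$. Since
$\Re(s^2)+|s|^2=2(\Re s)^2$, this proves the lemma, and with it
Theorem~\ref{Th1}.\qed

\section{Proof of Theorem~\ref{Th2}}\label{sec4}

This time we take
\[
H(s)=-\int_0^\infty g'(x)x^s\,dx=\int_{-\infty}^\infty h(v)e^{sv}\,dv,
\qquad h(v)=-e^vg'(e^v).
\]
By the hypotheses on $g$, the function $h$ is real and even, its
integral is $g(0+)-g(\infty)=1$, and it decays faster than any
exponential together with all its derivatives. So $H$ is entire and
satisfies (\ref{H}), with constants depending on $g$. The argument of
Section~\ref{sec3} shows that (\ref{afe}) holds for the function $f$
that (\ref{f}) attaches to this $H$.

Integration by parts identifies $H(s)/s$ with the Mellin transform of
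$g$ in $\Re s>0$. By Mellin inversion, for every $\si>0$,
\begin{equation}\label{diff}
f(x)-g(x)=\frac{1}{2\pi i}\int_{(\si)}x^{-s}
\bigl(G(s)-1\bigr)H(s)\frac{ds}{s}.
\end{equation}
The product (\ref{product}) controls this difference as well.

\begin{Lemma}\label{Lemma2}
On the line $\Re s=\si$ we have
$G(s)-1\ll_{\si,m,d}\eta^{-1}(1+|s|^2)$.
\end{Lemma}

\noindent\emph{Proof.}
Let $\Delta=b(1+|s|^2)$. By (\ref{b}) it suffices to show that
$G(s)-1\ll\Delta$. For $\Delta>1$ this follows from
Lemma~\ref{Lemma1}. If $\Delta\leq 1$, then every $u$ in
(\ref{product}) satisfies $|wu|\leq|s|\sqrt{b}/2\leq 1/2$. Hence
$\log(1-wu)=-wu+O(|wu|^2)$, and (\ref{log}) gives
\[
\log(1-wu)+w\log(1+u)\ll(1+|s|^2)|u|^2.
\]
Summing over $u$, we get $G(s)=\exp(O(\Delta))=1+O(\Delta)$.\qed

\medskip

Taking $\si=1/2+\ep$ in (\ref{diff}), we deduce from
Lemma~\ref{Lemma2} and (\ref{H}) that
\[
f(x)-g(x)\ll_{\ep,g,m,d}\eta^{-1}x^{-1/2-\ep},\qquad x>0.
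\]
By (\ref{molteni}), replacing $f$ and $\ov{f}$ by $g$ in (\ref{afe})
therefore costs $O_{\ep,g,m,d}(\eta^{-1}C^{1/4+\ep})$. This is
Theorem~\ref{Th2}.\qed

\end{document}
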